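\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\bk}{\mathbf k}
\newcommand{\CN}{\mathbb C^N}
\newcommand{\EN}{\mathcal E_N}
\newcommand{\A}{\mathcal A}
\newcommand{\Z}{\mathscr Z}
\newcommand{\W}{\mathscr W}
\newcommand{\F}{\mathscr F}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\renewcommand{\d}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\vep}{\varepsilon}

\title{\bf A short construction of the stochastic many-$\boldsymbol\delta$ motions of the two-dimensional delta-Bose gas}
\author{Claude}
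\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of Y.-T.~Chen's existence theorem for the stochastic many-$\delta$ motions. The drift of these motions is bounded, up to an additive constant, by an arbitrarily small multiple of the reciprocal distance to the contact set. One weighted estimate for the Brownian resolvent then yields existence for all times, the strong Markov property and the absence of simultaneous contacts. It\^o's formula shows that contacts do occur. The proof needs no one-$\delta$ motions, local times or concatenation. It also shows that the terminal time in Chen's theorem is infinite.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec:intro}
The stochastic many-$\delta$ motions were constructed by Chen~\cite{C2} as the diffusions underlying the two-dimensional $N$-body delta-Bose gas. Our goal is to prove the main theorem of that paper, \cite[Theorem~3.1]{C2}, from textbook stochastic calculus.

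Fix $N\geq 3$, and let $\EN=\{\bj=(j',j);1\leq j<j'\leq N\}$. Fix coupling constants $\beta_\bj>0$ and weights $w_\bj\geq 0$ such that the set $\A=\{\bj\in\EN;w_\bj>0\}$ of {\bf active pairs} has at least two elements. For $z\in\CN$, put
\[
z^\bj=\frac{z^{j'}-z^j}{\sqrt2},\qquad r_\bj=|z^\bj|,\qquad \rho=\min_{\bj\in\A}r_\bj,\qquad
\psi_\bj=w_\bj K_0\big(\sqrt{2\beta_\bj}\,r_\bj\big),\qquad \Psi=\sum_{\bj\in\A}\psi_\bj,
\]
where $K_\nu$ is the Macdonald function. Call $H=\{\rho=0\}$ the {\bf contact set}. A stochastic many-$\delta$ motion $\Z_t=(Z^1_t,\dots,Z^N_t)$ solves
\begin{equation}\label{SDE}
\Z_t=\Z_0+\int_0^t b(\Z_s)\d s+\W_t,\qquad b=\nabla\log\Psi\ \text{ off }H,\quad b=0\ \text{ on }H,
\end{equation}
for a standard Brownian motion $\W$ in $\CN=\mathbb R^{2N}$. Chen's theorem provides a strong Markov solution, up to a terminal time, which visits $H$ but stays in
\[
S=\{z\in\CN;\ z^\bj=0\text{ for at most one }\bj\in\A\}.
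\]
Theorem~\ref{thm:main} below contains all of its assertions and adds that the terminal time is infinite.

Our starting point is that $\rho|b|\to0$ as $\rho\to0$. Because of this, for large $\lambda$, the operator $\langle b,\nabla(\lambda-\frac12\Delta)^{-1}\rangle$ is a contraction for the supremum norm with weight $(\rho^{-1}+\sqrt\lambda)^{3/2}$. The proof has three parts.
\begin{itemize}
\item The contraction bounds the time integral of $\rho(\Z_t)^{-3/2}$ and determines the resolvent of a solution. This gives existence and the strong Markov property.
\item The dual estimate bounds the time integral of $(|Z_t^\bi|+|Z_t^\bj|)^{-3}$ for $\bi\neq\bj$. The paths are $\frac13$-H\"older, so a simultaneous contact of two pairs would make this integral diverge.
\item It\^o's formula for $1/\Psi$ shows that some contact occurs. For equal coupling constants, It\^o's formula for $\psi_\bi/\Psi$ and planar recurrence show that a new pair eventually makes contact.
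\end{itemize}

\noindent{\bf Remainder of this paper.} Section~\ref{sec:alt} relates the proof to earlier work. Section~\ref{sec:constr} states and proves the main theorem, with two ingredients deferred: simultaneous contacts are excluded in Section~\ref{sec:NSC}, and the resolvent estimates are proved in Section~\ref{sec:res}.\medskip

\noindent{\bf Frequently used notation.} For $\bj=(j',j)$, the vector $\sigma(\bj)\in\mathbb R^N$ has entry $1$ at $j'$, entry $-1$ at $j$, and zeros elsewhere. Set $e_\bj=\sigma(\bj)/\sqrt2$. For $e\in\mathbb R^N$ and $z\in\CN$, write $e\cdot z=\sum_k e^kz^k\in\mathbb C$, so that $z^\bj=e_\bj\cdot z$. The Euclidean inner product of $\mathbb R^{2N}$ is $\langle\cdot,\cdot\rangle$. The vectors $e_\bj$ and $\nabla r_\bj=(z^\bj/r_\bj)e_\bj$ have unit length, and
\begin{equation}\label{angle}
|\langle\nabla r_\bi,\nabla r_\bj\rangle|\leq|e_\bi\cdot e_\bj|\leq\tfrac12,\qquad \bi\neq\bj.
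\end{equation}
We write $p_t$ for the density of $\W_t$ and $g_\lambda=\int_0^\infty\e^{-\lambda t}p_t\d t$. The finite constant $C$ may change from line to line.\medskip

\noindent{\bf Frequently used facts on Macdonald functions.} By \cite[Chapter~5]{Leb}, $K_0'=-K_1$, $K_0''(x)+K_0'(x)/x=K_0(x)$, and
\begin{equation}\label{asymp}
K_0(x)\sim\log\frac1x,\quad K_1(x)\sim\frac1x\quad(x\searrow0);\qquad
K_0(x),\,K_1(x)\sim\sqrt{\frac{\pi}{2x}}\,\e^{-x}\quad(x\nearrow\infty).
\end{equation}
Also, $K_0(x)=\int_0^\infty\e^{-x\cosh u}\d u$. Hence $K_0$ is decreasing and log-convex, and so $K_1/K_0$ is decreasing.

\section{Possible alternatives and motivations}\label{sec:alt}
The construction in \cite{C2} starts from the one-$\delta$ motions of \cite{C1}. It changes their laws locally by Girsanov's theorem, which requires a singular It\^o formula with local times for $\log(\Psi/\psi_\bi)$. It then extends each transformed process to its lifetime, excludes simultaneous contacts by a Bessel comparison and an induction, and concatenates the pieces. We use no result of these papers. We do owe them the idea that the ratio $\Psi/\psi_\bi$ and planar recurrence govern the creation of new contacts.

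A second route goes through the general theory of singular drifts. Although $b$ is supercritical on the Lebesgue scale, \eqref{drift} below shows that it is the sum of a bounded field and a field of arbitrarily small scale-invariant Morrey norm, for any exponent in $(1,2)$. The theorems of Kinzebulatov and Sem\"enov~\cite{KS} and Kinzebulatov~\cite{K} would therefore supply a Feller family of weak solutions. See \cite[Section~8]{KV} for this approach to the planar Keller--Segel system. Those theorems rest on an $L^p$ theory of fractional powers of the Laplacian or the heat operator, and they do not treat contacts. We do not use them either, since an explicit weight suffices when the singular set is a finite union of subspaces.

Several of our devices are standard. Identifying the resolvent of a solution by a Neumann series, and deducing uniqueness and the strong Markov property, is the method of Stroock and Varadhan~\cite[Chapters~6--7]{SV}. Bass and Chen~\cite{BC} applied it to Kato-class drifts, and Neumann series also underlie \cite{K,KS}. Our compactness argument follows the one of Fournier and Jourdain~\cite{FJ} for Keller--Segel particles. The use of one weight for an operator and its transpose is the idea of Schur's test. What this paper adds is the observation that a single pointwise estimate, Lemma~\ref{lem:kernel}, gives both the process and the absence of simultaneous contacts, together with the direct arguments of Section~\ref{sec:contacts}.

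\section{Construction of the stochastic many-$\boldsymbol\delta$ motions}\label{sec:constr}
In this section we prove the main theorem. Let $\Z$ be the coordinate process on the Skorokhod space $D_{\CN\cup\{\partial\}}[0,\infty)$, where $\partial$ is a cemetery point. Define the {\bf contact-creation times} by $T^0=0$ and
\[
T^{m+1}=\inf\big\{t\geq T^m;\ Z^\bj_t=0\text{ for some }\bj\in\A\text{ with }Z^\bj_{T^m}\neq0\big\},
\]
with $T^{m+1}=\infty$ if $T^m=\infty$. The {\bf terminal time} is $T_\partial=\lim_m T^m$.

\begin{thm}\label{thm:main}
There are probability measures $\{\P_z;z\in S\}$ on $D_{\CN\cup\{\partial\}}[0,\infty)$, with $\P_z$ carried by the continuous $\CN$-valued paths starting at $z$, such that the following holds for every $z\in S$.
\begin{itemize}
\item[\rm(1$^\circ$)] $\P_z$-a.s., $T_\partial=\infty$, and for every $m\geq1$ with $T^m<\infty$, exactly one $\mathbf J_m\in\A$ satisfies $Z^{\mathbf J_m}_{T^m}=0$. If $z\notin H$, then $\P_z(T^1<\infty)=1$. If $\beta_\bj$ is the same for all $\bj\in\A$, then $\P_z(T^m<\infty)=1$ for all $m$.
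\item[\rm(2$^\circ$)] The family makes $\Z$ a time-homogeneous strong Markov process, and $\P_z(\Z_t\in S\ \forall\,t\geq0)=1$.
\item[\rm(3$^\circ$)] Under $\P_z$ there are independent planar standard Brownian motions $W^1,\dots,W^N$ starting at $0$ such that, for all $t\geq0$, $1\leq j\leq N$ and $\bj=(j',j)\in\EN$,
\begin{align}
Z^j_t&=z^j-\sum_{k\neq j}\int_0^t\frac{w_{jk}\sqrt{\beta_{jk}}\,K_1(\sqrt{\beta_{jk}}\,|Z^j_s-Z^k_s|)}{\Psi(\Z_s)}\,\frac{Z^j_s-Z^k_s}{|Z^j_s-Z^k_s|}\d s+W^j_t,\label{SDE1}\\
Z^\bj_t&=z^\bj-\sum_{\bk\in\EN}\frac{\sigma(\bj)\cdot\sigma(\bk)}2\int_0^t\frac{w_\bk\widehat K_1(\sqrt{2\beta_\bk}\,|Z^\bk_s|)}{\Psi(\Z_s)\,\overline{Z^\bk_s}}\d s+\frac{W^{j'}_t-W^j_t}{\sqrt2}.\label{SDE2}
\end{align}
Here $jk$ stands for the pair $(j\vee k,j\wedge k)$, $\widehat K_1(x)=xK_1(x)$, and every integral converges absolutely.
\end{itemize}
\end{thm}

\begin{rmk}
In the notation of \cite[Theorem~3.1]{C2}, $(\P_z,T^m)$ is $(\P_z^{\boldsymbol\beta,\boldsymbol w},T_0^m)$ when $z\notin H$, and it is $(\P_z^{\boldsymbol\beta,\boldsymbol w,\bi},T_0^{\bi,m})$ when $z^\bi=0$ with $\bi\in\A$. That theorem sends the process to the absorbing state $\partial$ at time $T_\partial$ and asserts (3$^\circ$) before $T_\partial$. Here $\partial$ is never reached, and we make it absorbing by letting $\P_\partial$ charge the constant path. Whether $T_\partial=\infty$ is left open in \cite[Remark~3.3]{C2}; see also Remark~\ref{rmk:same}.
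\end{rmk}

\subsection{Two preliminary tools}\label{sec:tools}
Both tools are proved in Section~\ref{sec:res}. They use the weight
\[
\theta_\lambda=\rho^{-1}+\sqrt\lambda,
\]
which is a continuous function from $\CN$ to $(0,\infty]$.

\begin{lem}\label{lem:kernel}
There is $C_0=C_0(N)\in(0,\infty)$ such that, for all $\lambda>0$ and everywhere on $\CN$,
\begin{equation}\label{kernel}
g_\lambda*\theta_\lambda^{3/2}\leq C_0\lambda^{-1/4},\qquad |\nabla g_\lambda|*\theta_\lambda^{3/2}\leq C_0\,\theta_\lambda^{1/2}.
\end{equation}
\end{lem}

To compare the drift with the weight, note that off $H$,
\begin{equation}\label{b}
b=-\sum_{\bk\in\A}\frac{\psi_\bk}{\Psi}\,\kappa_\bk(r_\bk)\nabla r_\bk,\qquad
\kappa_\bk(r)=\sqrt{2\beta_\bk}\,\frac{K_1}{K_0}\big(\sqrt{2\beta_\bk}\,r\big).
\end{equation}
By \eqref{asymp}, $r\kappa_\bk(r)\to0$ as $r\searrow0$, and $\kappa_\bk$ is bounded at infinity. So for any $\vep>0$ there is $\lambda_0>0$ with $\kappa_\bk(r)\leq\vep(r^{-1}+\sqrt{\lambda_0})$ for all $\bk$ and $r$. Therefore,
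\begin{equation}\label{drift}
|b|\leq\sum_{\bk\in\A}\frac{\psi_\bk}{\Psi}\,\kappa_\bk(r_\bk)\leq\vep\,\theta_{\lambda_0}.
\end{equation}
From now on, fix $\vep=1/(2C_0)$ and a corresponding $\lambda_0$, and write $\theta=\theta_{\lambda_0}$.

\begin{defi}
Let $c$ be a Borel vector field that vanishes on $H$ and satisfies $|c|\leq\vep\theta$. An {\bf admissible solution with drift $c$} is a continuous adapted process $\Z$, on a filtered probability space carrying an $(\F_t)$-Brownian motion $\W$, such that a.s., for all $t\geq0$,
\[
\int_0^t\theta(\Z_s)^{3/2}\d s<\infty\qquad\text{and}\qquad\Z_t=\Z_0+\int_0^tc(\Z_s)\d s+\W_t.
\]
The initial value $\Z_0$ may be random.
\end{defi}

An admissible solution spends zero Lebesgue time in $H$. By H\"older's inequality,
\begin{equation}\label{holder}
\Big|\int_s^tc(\Z_u)\d u\Big|\leq\vep\,(t-s)^{1/3}\Big(\int_s^t\theta(\Z_u)^{3/2}\d u\Big)^{2/3},
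\end{equation}
so its paths are locally $\frac13$-H\"older.

For $\lambda\geq\lambda_0$, set $M_\lambda f=\langle c,\nabla g_\lambda*f\rangle$ off $H$, and $M_\lambda f=0$ on $H$. By \eqref{kernel} and the choice of $\vep$,
\begin{equation}\label{contract}
|f|\leq\theta_\lambda^{3/2}\quad\Longrightarrow\quad|M_\lambda f|\leq\tfrac12\,\theta_\lambda^{3/2}.
\end{equation}
Hence, by the first bound in \eqref{kernel}, the series
\[
R_\lambda f=\sum_{m=0}^\infty g_\lambda*M_\lambda^mf
\]
converges uniformly on $\CN$ for every bounded Borel function $f$.

\begin{prop}\label{prop:res}
Every admissible solution with drift $c$ satisfies, for all $\lambda\geq\lambda_0$ and bounded Borel $f$,
\begin{align}
\E\int_0^\infty\e^{-\lambda t}\theta_\lambda(\Z_t)^{3/2}\d t&\leq2C_0\lambda^{-1/4},\label{moment}\\
\E\int_0^\infty\e^{-\lambda t}f(\Z_t)\d t&=\E[R_\lambda f(\Z_0)].\label{resolvent}
\end{align}
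\end{prop}

\subsection{The strong Markov family}\label{sec:markov}
We construct the process from every point of $\CN$ at once.

\begin{prop}\label{prop:markov}
For every $z\in\CN$, there is an admissible solution with drift $b$ and $\Z_0=z$. Its law $\P_z$ is unique, and $\{\P_z;z\in\CN\}$ is a time-homogeneous strong Markov family.
\end{prop}

\begin{proof}
{\bf Step 1 (Existence).} The field $b_n=b\mathbf 1_{\{\rho>1/n\}}$ is bounded. Girsanov's theorem gives a weak solution $(\Z^n,\W^n)$ with drift $b_n$ starting at $z$, such that the law of $\Z^n$ on bounded time intervals is equivalent to that of $z+\W$. The first bound in \eqref{kernel} gives $\int_0^t\theta(z+\W_s)^{3/2}\d s<\infty$ a.s. Hence $\Z^n$ is admissible, and \eqref{moment} holds for every $\Z^n$.

By \eqref{moment}, \eqref{holder} and the Arzel\`a--Ascoli theorem, the pairs $(\Z^n,\W^n)$ are tight. After passing to a subsequence and using Skorokhod's representation, we may assume that they converge a.s., locally uniformly, to a pair $(\Z,\W)$. Independence is preserved in the limit, so $\W$ is a Brownian motion for the filtration of $(\Z,\W)$. By Fatou's lemma, $\Z$ satisfies \eqref{moment}. In particular, $\Z_s\notin H$ for a.e.\ $(\omega,s)$, and at such points $b_n(\Z^n_s)\to b(\Z_s)$. This sequence is bounded in $L^{3/2}(\Omega\times[0,t])$, so it converges in $L^1(\Omega\times[0,t])$. This proves \eqref{SDE}.\smallskip

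\noindent{\bf Step 2 (Uniqueness and the strong Markov property).} For each $z$, let $\P_z$ be the law of a solution from Step~1. For bounded continuous $f$, put $Q_tf(z)=\E_z[f(\Z_t)]$. By \eqref{resolvent}, $t\mapsto Q_tf(z)$ has Laplace transform $R_\lambda f(z)$ for $\lambda\geq\lambda_0$. A bounded continuous function $F$ is recovered from its Laplace transform $\widetilde F$ at large arguments by
\[
F(t)=\lim_{n\to\infty}\frac{(-1)^n}{n!}\Big(\frac nt\Big)^{n+1}\widetilde F^{(n)}\Big(\frac nt\Big),\qquad t>0
\]
\cite[Section~VII.6]{Fel}. In particular, $Q_tf$ is Borel in $z$.

Now take any admissible solution $\Z$ with drift $b$, a stopping time $\tau$, and an event $B\in\F_\tau$ with $B\subset\{\tau<\infty\}$ and $\P(B)>0$. Under $\P(\,\cdot\,|B)$, the process $\Z_{\tau+\cdot}$ is an admissible solution driven by $\W_{\tau+\cdot}-\W_\tau$. By \eqref{resolvent}, the two bounded continuous functions
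\[
t\mapsto\E[f(\Z_{\tau+t})\,|\,B]\qquad\text{and}\qquad t\mapsto\E[Q_tf(\Z_\tau)\,|\,B]
\]
have the same Laplace transform $\E[R_\lambda f(\Z_\tau)\,|\,B]$ for $\lambda\geq\lambda_0$. Hence they agree, that is,
\[
\E[f(\Z_{\tau+t})\,|\,\F_\tau]=Q_tf(\Z_\tau)\quad\text{on }\{\tau<\infty\}.
\]
This identity determines the finite-dimensional distributions, so the law is unique. It also applies to the coordinate process under $\P_z$ with its augmented right-continuous filtration, because $\W$ is an adapted functional of $\Z$ by \eqref{SDE}. This is the strong Markov property.
\end{proof}

The next property of this family is proved in Section~\ref{sec:NSC}. It covers inactive pairs as well.

\begin{prop}[No simultaneous contacts]\label{prop:NSC}
For all $z\in\CN$ and distinct $\bi,\bj\in\EN$,
\[
\P_z\big(Z^\bi_t=Z^\bj_t=0\text{ for some }t>0\big)=0.
\]
\end{prop}

\subsection{Occurrence of contacts}\label{sec:contacts}
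Let $\mathscr L=\frac12\Delta+\langle b,\nabla\rangle$. Off $H$, Bessel's equation and the product rule give
\begin{equation}\label{doob}
\tfrac12\Delta\psi_\bj=\beta_\bj\psi_\bj,\qquad
\mathscr L\Big(\frac f\Psi\Big)=\frac1{2\Psi}\Big(\Delta f-\frac{\Delta\Psi}{\Psi}f\Big).
\end{equation}
Below we apply It\^o's formula up to the exit time from an open set. As usual, this means stopping at the exit times from an exhausting sequence of relatively compact open subsets and passing to the limit.

\begin{lem}\label{lem:first}
If $z\notin H$, then $\P_z(T^1<\infty)=1$. Consequently, for every $z\in\CN$, the set $\{t;\Z_t\in H\}$ is $\P_z$-a.s.\ unbounded.
\end{lem}

\begin{proof}
Let $\beta_*=\min_{\bj\in\A}\beta_\bj$. By \eqref{doob}, $\mathscr L(1/\Psi)\leq-\beta_*/\Psi$ off $H$. Thus $\e^{\beta_*t}/\Psi(\Z_t)$ is a nonnegative local supermartingale on $[0,T^1)$, and it is a.s.\ bounded there by the maximal inequality. On $\{T^1=\infty\}$ we get $\inf_t\e^{-\beta_*t}\Psi(\Z_t)>0$. Since $K_0$ has only a logarithmic singularity, $\Psi^{\lambda_0/\beta_*}\leq C\theta^{3/2}$. Hence $\inf_t\e^{-\lambda_0t}\theta(\Z_t)^{3/2}>0$ on $\{T^1=\infty\}$, and this event is null by \eqref{moment}. The second assertion follows from the Markov property at integer times.
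\end{proof}

\begin{lem}\label{lem:next}
Suppose that $\beta_\bj=\beta$ for all $\bj\in\A$. If $z\in S\cap H$, then $\P_z(T^1<\infty)=1$.
\end{lem}

\begin{proof}
Let $\bi$ be the active pair with $z^\bi=0$. Then $T^1$ is the exit time from the open set $U=\{r_\bk>0\ \forall\,\bk\in\A\setminus\{\bi\}\}$. On $U\setminus H$, define
\[
h=1-\frac{\psi_\bi}\Psi,\qquad q=\frac h{1-h}=\sum_{\bk\in\A\setminus\{\bi\}}\frac{\psi_\bk}{\psi_\bi},
\]
and put $h=q=0$ on $U\cap H$. The function $h:U\to[0,1)$ is continuous. On $U\setminus H$ it is positive and smooth, and $\mathscr Lh=0$ there by \eqref{doob}. We show that $\Gamma=\{T^1=\infty\}$ is null.\smallskip

\noindent{\bf Step 1.} We claim that a.s.\ on $\Gamma$,
\begin{equation}\label{energy}
\int_0^\infty|\nabla h(\Z_t)|^2\d t<\infty,\qquad\lim_{t\to\infty}h(\Z_t)=0,\qquad\sup_{t\geq0}h(\Z_t)<1.
\end{equation}
Define $\phi_n$ on $[0,1]$ by $\phi_n(0)=\phi_n'(0)=0$ and $\phi_n''(x)=2\min\{(nx-1)^+,1\}$. Then $0\leq\phi_n\leq1$, $0\leq\phi_n'\leq2$, and $\phi_n(x)\to x^2$ uniformly. Since $\phi_n$ vanishes near $0$, we have $\phi_n(h)\in C^2(U)$. For $t<T^1$, It\^o's formula gives
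\[
\phi_n(h(\Z_t))=\int_0^t\phi_n'(h(\Z_s))\langle\nabla h(\Z_s),\mathrm d\W_s\rangle+\frac12\int_0^t\phi_n''(h(\Z_s))\,|\nabla h(\Z_s)|^2\d s.
\]
Localizing, taking expectations and using monotone convergence, we get $\E_z\int_0^{T^1}|\nabla h(\Z_s)|^2\d s\leq1$. Therefore both integrals in the display converge as $t\to\infty$, a.s.\ on $\Gamma$. As this holds for every $n$, $h(\Z_t)$ converges a.s.\ on $\Gamma$. The limit is $0$ by Lemma~\ref{lem:first}. The last claim in \eqref{energy} follows by continuity.\smallskip

\noindent{\bf Step 2.} Fix $\bj\in\A\setminus\{\bi\}$. Let $e\in\mathbb R^N$ be a unit vector orthogonal to $e_\bi$ in the span of $e_\bi$ and $e_\bj$. By \eqref{angle},
\begin{equation}\label{rj}
r_\bj(x)\leq\tfrac12r_\bi(x)+|e\cdot x|,\qquad x\in\CN.
\end{equation}
We claim that a.s.\ on $\Gamma$, the planar process $Y_t=e\cdot\Z_t$ spends infinite time in the unit disk.

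We have $\nabla h=(1-h)(b-\nabla\log\psi_\bi)$ and $e\cdot\nabla\log\psi_\bi=0$, so $|e\cdot b|\leq|\nabla h|/(1-h)$. By \eqref{energy}, $\int_0^\infty|e\cdot b(\Z_s)|^2\d s<\infty$ a.s.\ on $\Gamma$. Let $\zeta_n$ be the first time that $\int_0^t|e\cdot b(\Z_s)|^2\d s$ reaches $n$. By Novikov's criterion and Girsanov's theorem \cite[Chapter~VIII]{RY},
\[
Y^n_t=Y_0+\int_0^{t\wedge\zeta_n}e\cdot b(\Z_s)\d s+e\cdot\W_t,\qquad t\geq0,
\]
is a planar Brownian motion under a probability measure equivalent to $\P_z$ on $\F_\infty$. By recurrence, $Y^n$ a.s.\ spends infinite time in the unit disk. Almost surely on $\Gamma$, $Y=Y^n$ for some $n$, and the claim follows.\smallskip

\noindent{\bf Step 3.} Let $\delta=\min_{\bk\in\A}w_\bk/w_\bi$. We claim that $|\nabla q|$ is bounded away from zero on
\[
V=\{x\in U\setminus H;\ q(x)\leq\delta,\ |e\cdot x|\leq1\}.
\]
Write $a=\sqrt{2\beta}$, and let $\kappa$ be the common decreasing function $\kappa_\bk$ of \eqref{b}. On $V$, each $\bk\in\A\setminus\{\bi\}$ satisfies $K_0(ar_\bk)\leq K_0(ar_\bi)$. Hence $r_\bk\geq r_\bi$ and $\kappa(r_\bk)\leq\kappa(r_\bi)$. By \eqref{angle} and then \eqref{rj},
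\[
\langle\nabla q,\nabla r_\bi\rangle\geq\sum_{\bk\in\A\setminus\{\bi\}}\frac{\psi_\bk}{\psi_\bi}\Big(\kappa(r_\bi)-\frac{\kappa(r_\bk)}2\Big)
\geq\frac{\kappa(r_\bi)}2\,\frac{\psi_\bj}{\psi_\bi}
\geq\frac{w_\bj}{2w_\bi}\,\kappa(r_\bi)\,\frac{K_0(a+ar_\bi/2)}{K_0(ar_\bi)}.
\]
The right-hand side is a positive continuous function of $r_\bi\in(0,\infty)$. By \eqref{asymp}, it tends to $\infty$ at both ends of this interval. This proves the claim.\smallskip

By Steps 1 and 2, a.s.\ on $\Gamma$ the process spends infinite time in $V$. So $\int_0^\infty|\nabla q(\Z_t)|^2\d t=\infty$ by Step~3. But $\nabla q=\nabla h/(1-h)^2$, so \eqref{energy} makes this integral finite. Hence $\P_z(\Gamma)=0$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{thm:main}}
Take the laws $\P_z$, $z\in S$, of Proposition~\ref{prop:markov}. By Proposition~\ref{prop:NSC}, the process stays in $S$, which gives (2$^\circ$).

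The $\bk$-th term of \eqref{b}, including its sign, equals
\[
-\frac{w_\bk\widehat K_1(\sqrt{2\beta_\bk}\,r_\bk)}{\Psi\,\overline{z^\bk}}\,e_\bk.
\]
So \eqref{SDE1} is the $j$-th component of \eqref{SDE}, and \eqref{SDE2} is the image of \eqref{SDE} under $x\mapsto e_\bj\cdot x$. Each integral converges absolutely by \eqref{drift} and admissibility. This gives (3$^\circ$).

The index $\mathbf J_m$ exists by continuity of paths, and it is unique by (2$^\circ$). By definition, $\mathbf J_{m+1}\neq\mathbf J_m$. On $\{T_\partial<\infty\}$, two distinct pairs therefore occur infinitely often among the $\mathbf J_m$, and continuity gives $\Z_{T_\partial}\notin S$. Hence $T_\partial=\infty$ a.s.\ by (2$^\circ$). Lemma~\ref{lem:first} gives $T^1<\infty$ a.s.\ for $z\notin H$. For equal coupling constants, Lemmas~\ref{lem:first} and~\ref{lem:next} give $T^1<\infty$ a.s.\ for all $z\in S$. The strong Markov property at $T^m$ then gives $T^{m+1}<\infty$ a.s.\ by induction. This proves (1$^\circ$).\qed

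\begin{rmk}\label{rmk:same}
The laws $\P_z$ coincide with those constructed in \cite{C2}, so the terminal time there is also infinite. This is not needed for Theorem~\ref{thm:main}, but it can be checked by a computation like the one in \cite[Section~2]{FJ}.

Let $\Z$ be any weak solution of \eqref{SDE} from $z$, up to a bounded stopping time $\tau$, that stays in $S$ on $[0,\tau]$ and satisfies $\int_0^\tau|b(\Z_s)|\d s<\infty$. We show that $\int_0^\tau\theta(\Z_s)^{3/2}\d s<\infty$. By further stopping, we may assume that $\int_0^\tau|b(\Z_s)|\d s$ is bounded and that $\Z$ stays in a compact set $D\subset S$. Fix $\bi\in\A$. Since $\rho|b|\to0$ as $\rho\to0$, there is $\eta>0$ with $r_\bi|b|\leq1/8$ on $D\cap\{r_\bi\leq\eta\}$. For $\delta>0$, the function $F=(r_\bi^2+\delta)^{1/4}$ satisfies $\frac12\Delta F\geq\frac18F^{-3}$ and $|\nabla F|=\frac12r_\bi F^{-3}$. Hence
\[
\mathscr LF\geq\tfrac1{16}F^{-3}-\tfrac12\eta^{-1/2}|b|\quad\text{on }D.
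\]
It\^o's formula and $\delta\searrow0$ give $\E\int_0^\tau r_\bi(\Z_s)^{-3/2}\d s<\infty$, as required. Continuing the path after $\tau$ with the law $\P_{\Z_\tau}$ now produces an admissible solution, whose law must be $\P_z$. For the process of \cite{C2}, take $\tau=T^m\wedge m$ and let $m\to\infty$.
\end{rmk}

\section{The absence of simultaneous contacts}\label{sec:NSC}
This section proves Proposition~\ref{prop:NSC}. Take $c=b$ and $\lambda=\lambda_0$, and put $\varrho=r_\bi+r_\bj$.\medskip

\noindent{\bf Step 1 (The dual estimate).} The function $|\nabla g_\lambda|$ is even. By \eqref{drift}, Tonelli's theorem and \eqref{kernel},
\[
\int\theta^{1/2}|M_\lambda f|\d z\leq\vep\int\theta^{3/2}\,\big(|\nabla g_\lambda|*|f|\big)\d z
=\vep\int|f|\,\big(|\nabla g_\lambda|*\theta^{3/2}\big)\d z\leq\frac12\int\theta^{1/2}|f|\d z.
\]
Also, $\int g_\lambda\d z=\lambda^{-1}$ and $\theta^{1/2}\geq\lambda^{1/4}$. Summing the series for $R_\lambda f$ in \eqref{resolvent} gives
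\begin{equation}\label{dual}
\int_{\CN}\E_z\Big[\int_0^\infty\e^{-\lambda t}f(\Z_t)\d t\Big]\d z\leq2\lambda^{-5/4}\int_{\CN}\theta^{1/2}f\d z
\end{equation}
for bounded Borel $f\geq0$. By monotone convergence, \eqref{dual} holds for all Borel $f\geq0$.\medskip

\noindent{\bf Step 2 (Almost every initial condition).} We check that $\varrho^{-3}\theta^{1/2}$ is locally integrable, using $\theta^{1/2}\leq\lambda^{1/4}+\sum_{\bk\in\A}r_\bk^{-1/2}$. The linear forms $z^\bi,z^\bj$ are independent, so they can serve as two of the $N$ complex coordinates. The function $\varrho^{-3}$ is locally integrable on $\mathbb C^2=\mathbb R^4$. For $\varrho^{-3}r_\bk^{-1/2}$ there are two cases. If $z^\bk$ is linearly independent of $z^\bi,z^\bj$, take it as a third coordinate and use Fubini's theorem. Otherwise, $\varrho^{-3}r_\bk^{-1/2}$ is a function on $\mathbb C^2$ which is integrable over $\{1\leq\varrho\leq2\}$ and homogeneous of degree $-7/2>-4$, so it is again locally integrable.

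Apply \eqref{dual} to $f=\varrho^{-3}\mathbf 1_{\{|z|\leq n\}}$ for all $n$. We obtain a Lebesgue-null Borel set $\mathcal N$ such that, for $z\notin\mathcal N$,
\[
\int_0^t\varrho(\Z_s)^{-3}\d s<\infty\quad\text{for all }t\geq0,\qquad\P_z\text{-a.s.}
\]
The paths are locally $\frac13$-H\"older by \eqref{holder}. If $\varrho(\Z_{t_0})=0$, then $\varrho(\Z_s)^3\leq C(\omega)(s-t_0)$ for $s\in[t_0,t_0+1]$, and the integral diverges. Hence, for $z\notin\mathcal N$, $\P_z$-a.s.\ $\varrho(\Z_t)$ never vanishes.\medskip

\noindent{\bf Step 3 (Every initial condition).} Convolutions with $\mathbf 1_{\mathcal N}$ vanish, so $R_\lambda\mathbf 1_{\mathcal N}\equiv0$. By \eqref{resolvent}, for every $z$ we have $\P_z(\Z_t\in\mathcal N)=0$ for a.e.\ $t$. Choose such times $t_n\searrow0$. By Step~2 and the Markov property, $\P_z$-a.s.\ $\varrho(\Z_t)>0$ for all $t\geq t_n$ and all $n$. This proves Proposition~\ref{prop:NSC}.\qed

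\section{Resolvent estimates}\label{sec:res}
It remains to prove the two tools of Section~\ref{sec:tools}. The proofs use nothing from Sections~\ref{sec:markov}--\ref{sec:NSC}.

\subsection{Proof of Lemma~\ref{lem:kernel}}
Let $B$ be a planar standard Brownian motion. The function $x\mapsto\E|x+B_1|^{-3/2}$ is bounded on $\mathbb C$, since $B_1$ has a bounded density and $3/2<2$. Splitting according to whether $|x+B_1|>|x|/2$, we also get
\[
\E|x+B_1|^{-3/2}\leq(|x|/2)^{-3/2}+\frac{\e^{-|x|^2/8}}{2\pi}\int_{|y|\leq|x|/2}|y|^{-3/2}\d y\leq C|x|^{-3/2}.
\]
By scaling, $\E|x+B_t|^{-3/2}\leq C\min\{t^{-3/4},|x|^{-3/2}\}$. Each $e_\bj\cdot\W$ is a planar standard Brownian motion, and $\theta_\lambda^{3/2}\leq C(\lambda^{3/4}+\sum_{\bj\in\A}r_\bj^{-3/2})$. Therefore,
\[
p_t*\theta_\lambda^{3/2}\leq C\big(\lambda^{3/4}+\min\{t^{-3/4},\rho^{-3/2}\}\big),
\]
where $C$ depends only on $N$. Integrating against $\e^{-\lambda t}\d t$ gives the first bound in \eqref{kernel}. The second bound is trivial on $H$. Off $H$, we use $|\nabla p_t|\leq Ct^{-1/2}p_{2t}$ to get
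\begin{align*}
|\nabla g_\lambda|*\theta_\lambda^{3/2}
&\leq C\Big(\lambda^{3/4}\int_0^\infty\e^{-\lambda t}t^{-1/2}\d t+\rho^{-3/2}\int_0^{\rho^2}t^{-1/2}\d t+\int_{\rho^2}^\infty t^{-5/4}\d t\Big)\\
&=C\big(\sqrt\pi\,\lambda^{1/4}+6\rho^{-1/2}\big)\leq C_0\,\theta_\lambda^{1/2}.
\end{align*}
This proves the lemma.\qed

\subsection{Proof of Proposition~\ref{prop:res}}
Let $\tau_n$ be the first time that $\int_0^t\theta_\lambda(\Z_s)^{3/2}\d s$ reaches $n$. Each $\tau_n$ is bounded because $\theta_\lambda\geq\sqrt\lambda$, and $\tau_n\nearrow\infty$ by admissibility. Set
\[
\mu_n(f)=\E\int_0^{\tau_n}\e^{-\lambda t}f(\Z_t)\d t,\qquad\mu(f)=\E\int_0^\infty\e^{-\lambda t}f(\Z_t)\d t,
\]
so that $\mu_n(\theta_\lambda^{3/2})\leq n$. For $f\in C_c^\infty(\CN)$, the function $u=g_\lambda*f$ is bounded and smooth, has bounded derivatives, and solves $\lambda u-\frac12\Delta u=f$. It\^o's formula for $\e^{-\lambda t}u(\Z_t)$ gives
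\begin{equation}\label{ito}
\mu_n(f)+\E\big[\e^{-\lambda\tau_n}(g_\lambda*f)(\Z_{\tau_n})\big]=\E\big[(g_\lambda*f)(\Z_0)\big]+\mu_n(M_\lambda f).
\end{equation}
By Fubini's theorem and \eqref{kernel}, each of the four terms is the integral of $f$ against a finite signed measure whose total variation integrates $\theta_\lambda^{3/2}$. For the last term, this holds because
\[
\mu_n\big(|c|\,(|\nabla g_\lambda|*\theta_\lambda^{3/2})\big)\leq\tfrac12\,\mu_n(\theta_\lambda^{3/2})<\infty.
\]
Finite signed measures are determined by their action on $C_c^\infty$. Hence \eqref{ito} holds for every Borel $f$ with $|f|\leq C\theta_\lambda^{3/2}$.

Taking $f=\theta_\lambda^{3/2}$ and using \eqref{kernel} and \eqref{contract}, we get
\[
\mu_n(\theta_\lambda^{3/2})\leq C_0\lambda^{-1/4}+\tfrac12\,\mu_n(\theta_\lambda^{3/2}).
\]
The left-hand side is finite, so rearranging and letting $n\to\infty$ proves \eqref{moment}. Dominated convergence in \eqref{ito} now gives
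\[
\mu(f)=\E[(g_\lambda*f)(\Z_0)]+\mu(M_\lambda f)\qquad\text{whenever }|f|\leq C\theta_\lambda^{3/2}.
\]
Iterate this identity $m$ times. By \eqref{contract} and \eqref{moment}, the remainder $\mu(M_\lambda^mf)$ is $O(2^{-m})$. This proves \eqref{resolvent}.\qed

\begin{thebibliography}{99}
\bibitem{BC} {\sc Bass, R. F.} and {\sc Chen, Z.-Q.} (2003). Brownian motion with singular drift. \emph{Ann. Probab.} {\bf 31}, 791--817.
\bibitem{C1} {\sc Chen, Y.-T.} (2025). Stochastic motions of the two-dimensional many-body delta-Bose gas, I: One-$\delta$ motions. arXiv:2505.01703.
\bibitem{C2} {\sc Chen, Y.-T.} (2025). Stochastic motions of the two-dimensional many-body delta-Bose gas, II: Many-$\delta$ motions. arXiv:2505.01704.
\bibitem{Fel} {\sc Feller, W.} (1971). \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed. Wiley.
\bibitem{FJ} {\sc Fournier, N.} and {\sc Jourdain, B.} (2017). Stochastic particle approximation of the Keller--Segel equation and two-dimensional generalization of Bessel processes. \emph{Ann. Appl. Probab.} {\bf 27}, 2807--2861. arXiv:1507.01087.
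\bibitem{K} {\sc Kinzebulatov, D.} (2023). Parabolic equations and SDEs with time-inhomogeneous Morrey drift. arXiv:2301.13805.
\bibitem{KS} {\sc Kinzebulatov, D.} and {\sc Sem\"enov, Yu. A.} (2020). Brownian motion with general drift. \emph{Stochastic Process. Appl.} {\bf 130}, 2737--2750. arXiv:1710.06729.
\bibitem{KV} {\sc Kinzebulatov, D.} and {\sc Vafadar, R.} (2025). SDEs with critical general distributional drifts: sharp solvability and blow-ups. arXiv:2506.09244.
\bibitem{Leb} {\sc Lebedev, N. N.} (1972). \emph{Special Functions and Their Applications}. Dover.
\bibitem{RY} {\sc Revuz, D.} and {\sc Yor, M.} (1999). \emph{Continuous Martingales and Brownian Motion}, 3rd ed. Springer.
\bibitem{SV} {\sc Stroock, D. W.} and {\sc Varadhan, S. R. S.} (1979). \emph{Multidimensional Diffusion Processes}. Springer.
\end{thebibliography}

\end{document}
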